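\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\id}{\mathrm{id}}

\title[The sharp range of the signed superposition principle]{The sharp range of the superposition principle for signed solutions to the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-negative solutions of $\partial_t\rho+\dive(b\rho)=0$ are superpositions of integral curves of $b$, whatever the regularity of $b$ and $\rho$. We determine how much regularity is needed for the same to be true of signed solutions. In dimension $d\ge2$, for bounded fields in $W^{\beta,p}$ and densities in $W^{\alpha,q}$, we give a necessary and sufficient condition on the four exponents. For H\"older fields it reads $\alpha+\beta\ge1$. If the divergence of $b$ is bounded the threshold is different: for H\"older fields the principle holds when $q\alpha+\beta>1$ and fails when $q\alpha+\beta<1$. For $q>2$ this goes below the usual commutator condition for renormalization. The same thresholds decide whether uniqueness of the flow implies uniqueness for the continuity equation. Below them there is a continuous field with a unique flow, equal to the identity at the final time, whose continuity equation joins any two smooth densities of equal mass.
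\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and let $b\colon[0,T]\times\T^d\to\R^d$ be a bounded Borel vector field on the torus $\T^d=\R^d/\Z^d$. This paper is about the link between the continuity equation
\begin{equation}\label{PDE}\tag{PDE}
\partial_t\rho+\dive(b\rho)=0,
\end{equation}
for a density $\rho$ that may change sign, and the equation of characteristics
\begin{equation}\label{ODE}\tag{ODE}
\dot\gamma(t)=b(t,\gamma(t)).
\end{equation}
Write $\Gamma_b\subset C([0,T];\T^d)$ for the set of absolutely continuous solutions of \eqref{ODE}, and $e_t(\gamma):=\gamma(t)$. Following \cite{BG}, we call $\rho$ a \emph{superposition solution} if there is a finite signed measure $\eta$, concentrated on $\Gamma_b$, such that $(e_t)_\sharp\eta=\rho_t\,dx$ for a.e.\ $t$. We say that a continuous field $b$ has a \emph{unique flow} if exactly one curve of $\Gamma_b$ passes through each point of $[0,T]\times\T^d$. In that case the flow maps $X(t,\cdot)$ are homeomorphisms, and a superposition solution must be the image $X(t,\cdot)_\sharp\rho_0$ of its initial datum.

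By Ambrosio's superposition principle \cite{AGS,AC}, every non-negative solution is a superposition solution. This is the standard way to pass from \eqref{ODE} to \eqref{PDE}, and it is natural to ask when the sign condition can be dropped. Ambrosio and Bernard \cite{AB} showed that it can be dropped under an Osgood condition on $b$, and asked whether a unique flow of homeomorphisms would suffice; see also \cite{Ber}. Bonicatto and Gusev \cite{BG} constructed bounded Borel fields with only constant integral curves and with nontrivial signed solutions starting from zero. Their fields are discontinuous and their solutions are singular measures, and they raised the same question for continuous fields.

Much is known for fields with one full derivative. DiPerna and Lions \cite{DL} proved uniqueness of solutions in $L^q$ for $b\in W^{1,p}$ with bounded divergence and $1/p+1/q\le1$. After the work of Caravenna and Crippa \cite{CC} and of Bru\`e, Colombo and De Lellis \cite{BCDL}, this was recently extended by R.~Colombo and Sorella \cite{CS} and by Huysmans \cite{Huy} to signed solutions with $1/p+(d-1)/(dq)\le1$, $(p,q)\ne(d,1)$. The range is sharp by \cite{BCK}. It is also shown in \cite{CS} that the signed superposition principle fails for some continuous divergence-free field in $W^{1,p}$, $p<d$, and some solution in $L^\infty_tL^1_x$. That example is built from a field whose integral curves are not unique. With less than one derivative, integral curves may fail to be unique for every non-Osgood modulus of continuity \cite{CK}, but they are unique for large classes of rough fields \cite{Ber,CHR}. For such fields one would like to know which signed solutions follow the flow.

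We answer this in terms of the regularity shared between the field and the density. Throughout the paper
\[
0\le\alpha<1,\qquad 0<\beta\le1,\qquad 1\le p,q\le\infty,
\]
and $p',q'$ are the conjugate exponents. The spaces $W^{s,p}$ are the Sobolev--Slobodeckij spaces, with $W^{0,p}=L^p$ and $W^{s,\infty}=C^s$ for $0<s<1$. Set
\begin{equation}\label{e-beta-star}
\beta_*:=\beta-\min\{\beta p,d\}\Big(\frac1p+\frac1q-1\Big)_+ .
\end{equation}
In particular $\beta_*=\beta$ when $1/p+1/q\le1$.

\begin{theorem}\label{t-general}
Let $d\ge2$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\alpha+\beta_*\ge1$.
\item[(b)] For every bounded Borel $b\in L^\infty_tW^{\beta,p}_x$, every solution $\rho\in L^\infty_tW^{\alpha,q}_x$ of \eqref{PDE} is a superposition solution.
\item[(c)] For every continuous $b\in L^\infty_tW^{\beta,p}_x$ with a unique flow, the only solution $\rho\in L^\infty_tW^{\alpha,q}_x$ of \eqref{PDE} with zero initial datum is $\rho=0$.
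\end{enumerate}
\end{theorem}

Thus for $b\in C^\beta$ and $\rho\in C^\alpha$ the exact condition is $\alpha+\beta\ge1$. For $b\in W^{1,p}$ and $\rho\in L^q$ it is $1/p+1/q\le1$, so the larger range of \cite{CS,Huy} does not survive without a bound on the divergence, even if the flow is unique. The counterexamples behind the theorem also give a negative answer to the question of \cite{AB,BG} for continuous fields.

When the divergence is bounded, the integrability of the density enters the threshold in a different way.

\begin{theorem}\label{t-div}
Let $q<\infty$, $1/p+1/q\le1$ and
\[
\alpha_*:=\frac1q\min\{1,\;p'(1-\beta)\}.
\]
\begin{enumerate}
\item[(i)] Let $\alpha>\alpha_*$ and let $b\in L^\infty_tW^{\beta,p}_x$ be a bounded Borel field with $\dive b\in L^\infty$. Then every solution $\rho\in L^\infty_tW^{\alpha,q}_x$ of \eqref{PDE} is a superposition solution.
\item[(ii)] Let $\alpha<\alpha_*$ and $d\ge2$. Then there is a continuous divergence-free $b\in L^\infty_tW^{\beta,p}_x$ with a unique flow for which \eqref{PDE} has a nonzero solution $\rho\in L^\infty_tW^{\alpha,q}_x$ with zero initial datum.
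\end{enumerate}
\end{theorem}

For $b\in C^\beta$ the dividing line is $q\alpha+\beta=1$. For comparison, the commutator argument gives renormalization for divergence-free fields when $2\alpha+\beta>1$, see \cite{AW}. If $q>2$, part (i) goes below this line, and the regularity it asks of $\rho$ tends to zero as $q\to\infty$. The limiting case is elementary: if $\dive b\in L^\infty$, then all bounded solutions are superposition solutions. By (ii), boundedness cannot be replaced by any $L^q$ bound with $q<\infty$, however close $\beta<1$ is to $1$.

Below the thresholds, the equation keeps no information on a smooth initial datum except its mass.

\begin{theorem}\label{t-flex}
Let $d\ge2$, and assume either that $\alpha+\beta_*<1$ or that the hypotheses of Theorem~\ref{t-div}\textup{(ii)} hold. Then there is a continuous $b\in L^\infty_tW^{\beta,p}_x$, divergence-free in the second case, such that:
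\begin{enumerate}
\item[(i)] $b$ has a unique flow, and $X(T,\cdot)=\id$;
\item[(ii)] for any $f_0,f_1\in C^\infty(\T^d)$ with $\int f_0=\int f_1$ there is a solution $\rho\in L^\infty_tW^{\alpha,q}_x\cap C_tL^q_x$ of \eqref{PDE} with $\rho_0=f_0$ and $\rho_T=f_1$.
\end{enumerate}
If $p=\infty$ then $b\in C^\beta([0,T]\times\T^d)$, and if $q=\infty$ then $\rho\in C^\alpha([0,T]\times\T^d)$.
\end{theorem}

Let us comment on the proofs. A signed solution is a superposition solution as soon as its modulus lies below some non-negative solution. Under condition (a) one can take $|\rho|$ itself. Apart from the critical H\"older case, this follows from the classical commutator estimates of \cite{DL,CET}. In Theorem~\ref{t-div}(i) we do not try to renormalize. We only dominate the large values of the dyadic pieces of $\rho$, and this costs little because they occur on small sets.

The counterexamples are self-similar, as are those of \cite{Aiz,Dep,Kum,BCK}. As in \cite{BCK}, different parts of the domain are treated at different times, and as in \cite{MS} we work with approximate solutions whose error is a small flux. The mechanism is the following. A prescribed flux in the direction $e_1$ is cut into pieces supported in thin boxes. A smooth flow deforms each box into a small cube, shortening it in the direction $e_1$. This reduces the flux that has to be produced, and the procedure is repeated inside each cube. At each step the mass crosses a long chain of boxes, whereas an integral curve can be affected by only a bounded number of them. This is why the flow remains unique.

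We do not decide the case $\alpha=\alpha_*$ of Theorem~\ref{t-div}, nor the threshold for bounded divergence when $1/p+1/q>1$. The restriction $d\ge2$ is discussed in Section~\ref{s-remarks}.

\section{Preliminaries}

Functions on $\T^d$ are identified with periodic functions on $\R^d$, and $\delta_hf:=f(\cdot+h)-f$. For $0\le s\le1$ we use the standard inequalities
\begin{equation}\label{e-sobolev}
\|\delta_hf\|_{L^p}\le C|h|^s\|f\|_{W^{s,p}},\qquad
\|f\|_{W^{s,p}}\le C\|f\|_{L^p}^{1-s}\|f\|_{W^{1,p}}^{s}.
\end{equation}
Smooth functions are dense in $W^{s,p}$ when $p<\infty$. Hence
\begin{equation}\label{e-little-o}
\|\delta_hf\|_{L^p}=o(|h|^s)\quad\text{as }h\to0,\qquad\text{if }f\in W^{s,p},\ s<1,\ p<\infty .
\end{equation}
We fix a smooth probability density $\vartheta$ supported in the unit ball, put $\vartheta_\ell:=\ell^{-d}\vartheta(\cdot/\ell)$, and write $f^\ell:=f*\vartheta_\ell$ for the mollification in the space variable.

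\begin{definition}
A \emph{solution} of \eqref{PDE} is a function $\rho\in L^\infty(0,T;L^1(\T^d))$ that satisfies the equation in the sense of distributions on $(0,T)\times\T^d$.
\end{definition}

Since $b$ is bounded, a solution has a representative $t\mapsto\rho_t$ that is weakly* continuous on $[0,T]$ with values in the space of measures. We always use this representative, and it gives a meaning to the initial datum $\rho_0$. For the same reason $\rho^\ell$ is Lipschitz in $(t,x)$.

\begin{theorem}[Superposition principle, {\cite[Theorem 8.2.1]{AGS}, \cite[Theorem 3.4]{AC}}]\label{t-ambrosio}
Let $b$ be bounded and Borel. Every non-negative solution of \eqref{PDE} is a superposition solution, with a non-negative measure $\eta$.
\end{theorem}

\begin{lemma}\label{l-domination}
Let $\rho$ be a solution of \eqref{PDE}.
\begin{enumerate}
\item[(i)] If there is a solution $G$ with $|\rho|\le G$, then $\rho$ is a superposition solution.
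\item[(ii)] If $b$ is continuous with a unique flow and $\rho$ is a superposition solution, then $\rho_t=X(t,\cdot)_\sharp\rho_0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Theorem~\ref{t-ambrosio} to $G+\rho$ and to $G$, and subtract. For (ii), the identity $(e_t)_\sharp\eta=\rho_t$ extends to all $t$ by weak* continuity, and $e_t=X(t,\cdot)\circ e_0$ on $\Gamma_b$.
\end{proof}

In particular (b) implies (c) in Theorem~\ref{t-general}.

\section{Superposition for general vector fields}

By Lemma~\ref{l-domination}, the implication (a)$\Rightarrow$(b) of Theorem~\ref{t-general} follows from the next result, which holds in every dimension.

\begin{proposition}\label{p-modulus}
Let $\alpha+\beta_*\ge1$, let $b\in L^\infty_tW^{\beta,p}_x$ be bounded, and let $\rho\in L^\infty_tW^{\alpha,q}_x$ be a solution of \eqref{PDE}. Then $|\rho|$ is a solution.
\end{proposition}

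\begin{proof}
\textit{The commutator.} We first note that, for a.e.\ $t$,
\begin{equation}\label{e-b-increment}
\|\delta_hb_t\|_{L^{q'}}\le C|h|^{\beta_*}.
\end{equation}
If $p\ge q'$ this is \eqref{e-sobolev}. If $p<q'$ and $\beta p\le d$, then $\beta_*=\beta p/q'$, and we interpolate between $L^p$ and $L^\infty$. If $p<q'$ and $\beta p>d$, then $\beta_*=\beta-d(1/p-1/q')\in(0,1)$, and \eqref{e-b-increment} is the Sobolev embedding $W^{\beta,p}\subset B^{\beta_*}_{q',\infty}$.

Put $\mathcal C_\ell:=\dive\big((b\rho)^\ell-b^\ell\rho^\ell\big)$, so that $\partial_t\rho^\ell+\dive(b^\ell\rho^\ell)=-\mathcal C_\ell$. By the chain rule for Lipschitz functions,
\begin{equation}\label{e-kato}
\partial_t|\rho^\ell|+\dive(b^\ell|\rho^\ell|)=-\sign(\rho^\ell)\,\mathcal C_\ell .
\end{equation}
As $\ell\to0$, the left-hand side converges in distributions to
\[
\mathcal D:=\partial_t|\rho|+\dive(b|\rho|).
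\]
At a fixed time, $\mathcal C_\ell$ does not change if constants are subtracted from $b$ and $\rho$. Subtracting their values at the point $x$ and expanding the divergence, we get
\begin{equation}\label{e-commutator}
|\mathcal C_\ell(x)|\le\frac C\ell\fint_{B_\ell}\fint_{B_\ell}|\delta_hb(x)|\,\big(|\delta_h\rho(x)|+|\delta_{h'}\rho(x)|\big)\,dh\,dh'.
\end{equation}
Hence $\|\mathcal C_\ell(t)\|_{L^1}\le C\ell^{\alpha+\beta_*-1}$ for a.e.\ $t$. If $\alpha+\beta_*>1$, this gives $\mathcal D=0$.

\textit{The critical case.} Let $\alpha+\beta_*=1$. By dominated convergence it is enough to show that $\|\mathcal C_\ell(t)\|_{L^1}\to0$ for a.e.\ $t$. If $q<\infty$, this follows from \eqref{e-commutator} and from \eqref{e-little-o} applied to $\rho_t$. Let $q=\infty$, so that $\beta_*=\beta$. If $\beta<1$ and $p<\infty$, we apply \eqref{e-little-o} to $b_t$. If $\beta=1$, then for any smooth field $\tilde b$ the bilinearity of $\mathcal C_\ell$ and \eqref{e-commutator} give
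\[
\|\mathcal C_\ell(t)\|_{L^1}\le C\|b_t-\tilde b\|_{W^{1,1}}\|\rho_t\|_{L^\infty}+C\|\nabla\tilde b\|_{L^\infty}\sup_{|h|\le\ell}\|\delta_h\rho_t\|_{L^1},
\]
and we conclude by density.

\textit{The critical H\"older case.} It remains to treat $p=q=\infty$ and $\alpha=1-\beta\in(0,1)$, where we argue differently. The function $\rho$ is bounded in $C^\alpha$ and weakly continuous in time, so it is continuous in $(t,x)$. By \eqref{e-commutator}, $\mathcal C_\ell$ is bounded in $L^\infty$. Thus $\mathcal D$ is a bounded function, and it is the weak* limit of the right-hand side of \eqref{e-kato}. On the open sets $\{\rho>0\}$ and $\{\rho<0\}$ we have $\mathcal D=0$ by \eqref{PDE}.

Now let $x$ be a density point of $\{\rho_t=0\}$. Every point of $B_\ell(x)$ is at distance $o(\ell)$ from this set, so $\sup_{|h|\le\ell}|\delta_h\rho_t(x)|=o(\ell^\alpha)$. By \eqref{e-commutator}, $\mathcal C_\ell\to0$ a.e.\ on $\{\rho=0\}$. Therefore $\mathcal D=0$ a.e.\ on this set as well.
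\end{proof}

\section{Superposition for vector fields with bounded divergence}

In this section we prove Theorem~\ref{t-div}(i). The first lemma shows that the majorant of $|\rho|$ need only solve the equation up to an integrable error.

\begin{lemma}\label{l-correction}
Let $b$ be bounded with $\dive b\in L^\infty$. Let $g\in L^\infty_tL^1_x$ be such that $F:=\partial_tg+\dive(bg)$ belongs to $L^1((0,T)\times\T^d)$. Then \eqref{PDE} has a solution $G\ge g$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded. The solutions of $\partial_th+\dive(b^\ell h)=f$ with zero initial datum are non-negative and bounded uniformly in $\ell$, because $\|\dive b^\ell\|_{L^\infty}\le\|\dive b\|_{L^\infty}$. Their mass at any time is at most $\|f\|_{L^1}$. A weak* limit $h\ge0$ satisfies
\[
\partial_th+\dive(bh)=f,\qquad\|h\|_{L^\infty_tL^1_x}\le\|f\|_{L^1}.
\]
Any integrable $f\ge0$ is a series of bounded non-negative functions, so such an $h$ exists for it too.

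Let $F^\pm$ be the positive and negative parts of $F$. We obtain $h_1\ge0$ with $\partial_th_1+\dive(bh_1)=F^-$. Reversing time, we obtain $h_2\ge0$ with $\partial_th_2+\dive(bh_2)=-F^+$. Take $G:=g+h_1+h_2$.
\end{proof}

If $\rho$ is bounded, the lemma applies to the constant $g=\|\rho\|_{L^\infty}$. Together with Lemma~\ref{l-domination}, this proves the claim on bounded solutions made in the Introduction.

\begin{proof}[Proof of Theorem~\ref{t-div}\textup{(i)}]
If $q=1$, then $p=\infty$ and $\alpha+\beta>1$, so Proposition~\ref{p-modulus} applies. Let $q>1$. We may assume that
\begin{equation}\label{e-div-condition}
\beta+\frac{\alpha q}{p'}>1 .
\end{equation}
Indeed, otherwise $\alpha q>1$, and then \eqref{e-div-condition} holds with $(\beta,p)$ replaced by $(0,\infty)$. This replacement is allowed, since $b$ is bounded and the argument below works for $\beta=0$. Note that $\alpha>0$.

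\textit{The error of mollification.} Set $R_\ell:=\partial_t\rho^\ell+b\cdot\nabla\rho^\ell$. By \eqref{PDE},
\begin{align*}
R_\ell(x)&=\int\nabla\vartheta_\ell(x-y)\cdot\big(b(x)-b(y)\big)\rho(y)\,dy\\
&=\int\nabla\vartheta_\ell(x-y)\cdot\big(b(x)-b(y)\big)\big(\rho(y)-\rho(x)\big)\,dy-\rho(x)\dive b^\ell(x).
\end{align*}
By H\"older's inequality and \eqref{e-sobolev}, for a.e.\ $t$ and every measurable $E\subset\T^d$,
\begin{equation}\label{e-R-on-set}
\int_E|R_\ell|\,dx\le C\ell^{\alpha+\beta-1}|E|^{1-\frac1p-\frac1q}+C|E|^{1-\frac1q}.
\end{equation}

\textit{The majorant.} For $j\ge1$ let $\ell_j:=2^{-j}$ and define
\[
D_j:=\rho^{\ell_{j+1}}-\rho^{\ell_j},\qquad g_j:=\big(|D_j|-j^{-2}\big)_+,\qquad E_j(t):=\{x:|D_j(t,x)|>j^{-2}\}.
\]
We have $\|D_j(t)\|_{L^q}\le C2^{-j\alpha}$. Hence $\rho=\rho^{\ell_1}+\sum_jD_j$, and
\begin{equation}\label{e-Ej}
\|g_j(t)\|_{L^1}\le C2^{-j\alpha},\qquad|E_j(t)|\le Cj^{2q}2^{-j\alpha q}.
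\end{equation}
The function
\[
g:=\|\rho^{\ell_1}\|_{L^\infty}+\sum_{j\ge1}j^{-2}+\sum_{j\ge1}g_j
\]
therefore belongs to $L^\infty_tL^1_x$ and satisfies $g\ge|\rho|$.

Each $g_j$ is Lipschitz, and
\[
\partial_tg_j+\dive(bg_j)=\sign(D_j)\mathbf 1_{E_j}\big(R_{\ell_{j+1}}-R_{\ell_j}\big)+g_j\dive b .
\]
By \eqref{e-R-on-set} and \eqref{e-Ej}, the $L^1$ norm of the right-hand side is at most
\[
Cj^{2q}\Big(2^{-j(\beta+\alpha q/p'-1)}+2^{-j\alpha(q-1)}\Big)+C2^{-j\alpha}.
\]
This is summable by \eqref{e-div-condition}. The constant part of $g$ contributes a multiple of $\dive b$. Thus $\partial_tg+\dive(bg)\in L^1$, and Lemmas~\ref{l-correction} and~\ref{l-domination} conclude the proof.
\end{proof}

\section{Non-uniqueness in presence of a unique flow}

All the counterexamples come from one family with two parameters.

\begin{proposition}\label{p-family}
Let $d\ge2$, $0\le\kappa\le d$ and $0<\theta<1$, and assume that
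\begin{equation}\label{e-range}
\alpha+\frac\kappa{q'}<\theta<1-\beta+\frac\kappa p .
\end{equation}
Then there is a continuous $b\in L^\infty_tW^{\beta,p}_x$ with all the properties listed in Theorem~\ref{t-flex}. If $\kappa=\theta$, it can be chosen divergence-free.
\end{proposition}

Let us first deduce the theorems of the Introduction. Suppose that $\alpha+\beta_*<1$. Take $\kappa:=0$ if $1/p+1/q\le1$, and $\kappa:=\min\{\beta p,d\}$ otherwise. In both cases $\beta_*=\beta-\kappa(1/p-1/q')$ and $1-\beta+\kappa/p\le1$. Hence some $\theta\in(0,1)$ satisfies \eqref{e-range}. If instead $\kappa=\theta$, then \eqref{e-range} reads $\alpha q<\theta<p'(1-\beta)$, and such a $\theta\in(0,1)$ exists when $\alpha<\alpha_*$. This proves Theorem~\ref{t-flex}. Choosing $f_0=0$ and $f_1\neq0$ gives Theorem~\ref{t-div}(ii) and the implication (c)$\Rightarrow$(a) of Theorem~\ref{t-general}.

The rest of the section is the proof of Proposition~\ref{p-family}. Until the last step we work on $[0,1]\times\R^d$, and we set
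\[
Q:=(-2,2)^d,\qquad K:=[-1,1]^d .
\]

\subsection{Auxiliary result}
By a box we mean a product of bounded open intervals. The following fact is standard.

\begin{lemma}\label{l-isotopy}
Let $d\ge2$. Let $(R_j)_{j=1}^P$ and $(Q_j)_{j=1}^P$ be two families of boxes, each with pairwise disjoint closures contained in $Q$. Let $A_j\colon R_j\to Q_j$ be the affine bijection whose linear part is diagonal and positive. Then there is a smooth isotopy $(\Psi_s)_{s\in[0,1]}$, supported in a compact subset of $Q$, with $\Psi_0=\id$ and $\Psi_1=A_j$ on each $R_j$. If all the $A_j$ preserve volume, then the $\Psi_s$ can be chosen to preserve volume.
\end{lemma}

\begin{proof}
Dilate all the boxes slightly about their centres, by the same factor. This will give $\Psi_1=A_j$ on a neighbourhood of $\overline{R_j}$. Using cut-off linear vector fields, contract each $R_j$ by a diagonal map onto a cube of very small side $\varepsilon$ with the same centre, and do the same for each $Q_j$. Since $d\ge2$, the first set of centres can be moved smoothly to the second inside $Q$ without collisions. For small $\varepsilon$, cut-off translations carry the small cubes along. Composing the first contraction, the translations and the inverse of the second contraction gives $\Psi$.

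For the last claim we use Moser's construction \cite{Mos} in the following form. Let $U$ be open and connected, and let $f_s>0$ be a smooth family of functions such that $f_s-1$ has zero integral and is supported in a fixed compact subset of $U$. Then there is a smooth family of diffeomorphisms $\Theta_s$, isotopic to the identity with support in a compact subset of $U$, such that $(f_s\circ\Theta_s)\det\nabla\Theta_s=1$, and $\Theta_s=\id$ whenever $f_s\equiv1$.

Apply this first to $f=\det\nabla\Psi_1$ in the connected set $U=Q\setminus\bigcup_j\overline{R_j}$. The map $\Psi_1\circ\Theta$ preserves volume, equals $A_j$ on $R_j$, and is the endpoint of a compactly supported isotopy $\Psi'_s$. Then apply it to $f_s=\det\nabla\Psi'_s$ in $U=Q$. Since $f_0=f_1\equiv1$, the isotopy $\Psi'_s\circ\Theta_s$ has the required properties.
\end{proof}

\subsection{The construction of the vector field}

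Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\chi(\cdot-j)=1$, and put $m:=2\cdot5^d$. Let $k\ge m$ be a large integer, and define $\Lambda$ and $L$ by
\[
\Lambda:=\diag(m,k,\dots,k),\qquad L^{d-\kappa+\theta}=\det\Lambda=mk^{d-1}.
\]
Since $d\ge2$, we have $L\to\infty$ as $k\to\infty$. From now on $C$ denotes constants that depend only on $d$ and $\chi$. Constants $C_*$ may depend on all the parameters and on the data, but not on the index $n$ introduced below. We take $k$ so large that $L\ge20$ and that the finitely many quantities of the form $CL^{-\varepsilon}$, $\varepsilon>0$, that occur below are smaller than $1$.

\textit{Thin boxes.} For $j\in\Z^d$ put
\[
T_j(y):=\Lambda^{-1}(y+j),\qquad R_j:=T_j(Q),\qquad\chi_j:=\chi\circ T_j^{-1}.
\]
Let $\J$ be the set of $j$ such that $T_j(K)\cap K\ne\emptyset$. Then $\#\J\le3^d\det\Lambda$ and $\sum_{j\in\J}\chi_j=1$ on $K$. Moreover $\overline{R_j}\subset Q$ for $j\in\J$.

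Split $\J$ into $5^d$ \emph{classes} according to the residue of $j$ modulo $5\Z^d$. Boxes of the same class have disjoint closures. Split each class into as few \emph{groups} as possible, each with at most
\[
P:=\lceil(L/10)^{d-\kappa}\rceil
\]
elements. List the groups as $\J_1,\dots,\J_M$, in such a way that the groups of each class are consecutive. We have
\begin{equation}\label{e-PM}
P\le2L^{d-\kappa},\qquad M\le5^d+\frac{\#\J}P\le CL^\theta .
\end{equation}

\textit{Small cubes.} The set $K\cap(5/L)\Z^d$ has at least $(L/5)^d\ge P$ points. For each group $\J_i$, assign distinct points $x_j$ of this set to the indices $j\in\J_i$, and put
\[
S_j(x):=x_j+\frac xL,\qquad Q_j:=S_j(Q).
\]
The cubes $Q_j$, $j\in\J_i$, have disjoint closures contained in $Q$. By Lemma~\ref{l-isotopy} there is an isotopy $\Psi^i_s$ such that
\begin{equation}\label{e-Psi}
\Psi^i_1=S_j\circ T_j^{-1}\quad\text{on }R_j,\qquad j\in\J_i .
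\end{equation}
We reparametrize it so that it is stationary near $s=0$ and $s=1$. The affine maps in \eqref{e-Psi} have Jacobian $1/a$, where
\[
a:=\frac{L^d}{\det\Lambda}=L^{\kappa-\theta}.
\]
If $\kappa=\theta$ then $a=1$, and we choose isotopies that preserve volume.

\textit{Rounds.} Let $\tau:=1/(3M)$. By \eqref{e-PM}, $\tau^{-1}\le CL^\theta\le L$. Divide $[0,1]$ into consecutive closed intervals of length $\tau$, denoted by
\[
I_1^-,\ I_1,\ I_1^+,\ \dots,\ I_M^-,\ I_M,\ I_M^+ .
\]
We call $I_i^-\cup I_i\cup I_i^+$ the $i$-th \emph{round}, and write $I_i=[t_i,t_i+\tau]$. Let $Y_t$ be the isotopy that runs through $\Psi^i$ during $I_i^-$, equals $\Psi^i_1$ during $I_i$, and runs through $\Psi^i$ backwards during $I_i^+$. It is the flow of a field $v\in C_c^\infty((0,1)\times Q;\R^d)$ that vanishes for $t\in\bigcup_iI_i$. Fix a closed cube $K'\subset Q$ that contains $K$, all the $Q_j$, and the spatial support of $v$.

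\textit{Cells.} The only \emph{cell of generation $0$} is $[0,1]\times Q$. The cells of generation $n+1$ are the images of those of generation $n$ under the maps
\[
z_j(t,x):=(t_i+\tau t,\,S_jx),\qquad j\in\J_i,\quad1\le i\le M .
\]
Thus a cell $Z$ of generation $n$ is the image of $[0,1]\times Q$ under a map
\[
z_Z=z_{j_1}\circ\dots\circ z_{j_n},\qquad z_Z(t,x)=(t_Z+\tau^nt,\;x_Z+L^{-n}x).
\]
Its \emph{children} are the cells of generation $n+1$ that correspond to the maps $z_Z\circ z_j$, $j\in\J$. Cells of the same generation are disjoint, and at most $P^n$ cells of generation $n$ meet a given time slice. By \eqref{e-PM},
\begin{equation}\label{e-volume}
\big|\{x:(t,x)\text{ lies in a cell of generation }n\}\big|\le4^d(2L^{-\kappa})^n\qquad\text{for every }t.
\end{equation}

We now define
\[
b:=\sum_{n\ge0}b_n,\qquad b_n:=\sum_{Z\text{ of generation }n}(\tau L)^{-n}\,v\circ z_Z^{-1}.
\]
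Each $b_n$ is smooth, and it vanishes on the cells of generation $n+1$. By \eqref{e-volume} and $\tau^{-1}\le CL^\theta\le L$, for every $r\in[1,\infty]$ and every $t$,
\begin{equation}\label{e-bn}
\|b_n(t)\|_{L^r}+L^{-n}\|\nabla_{t,x}b_n(t)\|_{L^r}\le C_*\big(CL^{\theta-1-\kappa/r}\big)^n .
\end{equation}
Taking $r=\infty$, we see that the series converges uniformly, so $b$ is continuous. Taking $r=p$ and using \eqref{e-sobolev}, we get
\[
\|b_n(t)\|_{W^{\beta,p}}\le C_*\big(CL^{\beta+\theta-1-\kappa/p}\big)^n .
\]
The exponent of $L$ is negative by \eqref{e-range}, so $b\in L^\infty_tW^{\beta,p}_x$. If $p=\infty$, interpolation in the variables $(t,x)$ gives $b\in C^\beta_{t,x}$ in the same way. If $\kappa=\theta$, then $v$ and hence $b$ are divergence-free.

The field $b$ is supported in a compact subset of $(0,1)\times K'$, and it is self-similar:
\begin{equation}\label{e-self-similar}
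b=v\quad\text{for }t\in I_i^\pm,\qquad\quad b=\sum_{j\in\J_i}(\tau L)^{-1}\,b\circ z_j^{-1}\quad\text{for }t\in I_i .
\end{equation}

\subsection{The integral curves}

\begin{lemma}\label{l-curves}
Exactly one integral curve of $b$ passes through each point of $[0,1]\times\R^d$. Every integral curve $\gamma$ satisfies $\gamma(1)=\gamma(0)$.
\end{lemma}

\begin{proof}
Integral curves exist on $[0,1]$ by Peano's theorem. A curve that starts outside $K'$ is constant, and one that starts in $K'$ stays there. Hence
\[
\Delta:=\sup_\gamma|\gamma(1)-\gamma(0)|_\infty
\]
is finite. Here $|\cdot|_\infty$ is the maximum norm, and the supremum is over all integral curves.

Let $y$ be the position of an integral curve $\gamma$ at the beginning of the $i$-th round. During $I_i^\pm$ the curve follows the smooth field $v$, so $\gamma(t_i)=\Psi_1^i(y)$. There are two cases.

If $y\notin R_j$ for all $j\in\J_i$, then $\gamma(t_i)$ lies outside the cubes $Q_j$, $j\in\J_i$. By \eqref{e-self-similar}, $\gamma$ is constant on $I_i$. It is therefore back at $y$ at the end of the round.

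If $y=T_j(x)$ with $j\in\J_i$ and $x\in Q$, then $\gamma(t_i)=S_j(x)$. By \eqref{e-self-similar}, $\gamma$ stays in $Q_j$ during $I_i$, and $t\mapsto S_j^{-1}\gamma(t_i+\tau t)$ is an integral curve of $b$ starting at $x$. It ends at a point $x'\in Q$ with $|x'-x|_\infty\le\Delta$. At the end of the round $\gamma$ is at $T_j(x')$. This point is still in $R_j$, and $|T_j(x')-y|_\infty\le\Delta/m$ because $k\ge m$.

The boxes of one class are disjoint, and each of them is used in only one round. Thus, among the consecutive rounds of one class, at most one can displace the curve. There are $5^d$ classes, so
\[
\Delta\le\frac{5^d}m\,\Delta=\frac\Delta2 .
\]
Hence $\Delta=0$. In particular, in the second case above $x'=x$.

Next let
\[
\Delta':=\sup\big\{|\gamma_1(t)-\gamma_2(t)|:\ t\in[0,1],\ \gamma_1,\gamma_2\text{ integral curves},\ \gamma_1(0)=\gamma_2(0)\big\},
\]
which is also finite. By what we have just proved, two such curves both equal $Y_t(\gamma_1(0))$ on all the intervals $I_i^\pm$. On $I_i$ they are either equal and constant, or they are rescaled copies of two integral curves with a common initial point. Hence $\Delta'\le\Delta'/L$, and $\Delta'=0$.

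Finally, suppose that $\gamma_1(t_0)=\gamma_2(t_0)$. Following $\gamma_1$ up to time $t_0$ and $\gamma_2$ afterwards gives an integral curve that starts at $\gamma_1(0)$ and ends at $\gamma_2(1)=\gamma_2(0)$. Since $\Delta=0$, we get $\gamma_1(0)=\gamma_2(0)$. Since $\Delta'=0$, we get $\gamma_1=\gamma_2$.
\end{proof}

\subsection{The construction of the solutions}

A \emph{datum} is a pair $(\sigma,\varphi)$, where $\sigma\in C^\infty(\overline Q)$ and $\varphi\in C^\infty(\R^d)$ is supported in $K$. Its size is
\[
N(\sigma,\varphi):=\|\sigma\|_{C^1(\overline Q)}+\|\varphi\|_{C^2}.
\]

\begin{lemma}\label{l-solution}
For every datum $(\sigma,\varphi)$ there is a distributional solution $\rho$ of $\partial_t\rho+\dive(b\rho)=0$ on $(0,1)\times Q$ such that
\[
\rho_0=\sigma,\qquad\rho_1=\sigma+\partial_1\varphi,\qquad\rho=\sigma\ \text{ outside }[0,1]\times K'.
\]
It belongs to $L^\infty_tW^{\alpha,q}_x\cap C_tL^q_x$, and to $C^\alpha_{t,x}$ if $q=\infty$.
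\end{lemma}

\begin{proof}
\textit{One refinement.} To a datum we associate the function
\[
u[\sigma,\varphi](t,x):=\sigma(x)+t\,\partial_1\varphi(x).
\]
It has the right values at $t=0$ and $t=1$, but it solves $\partial_tu=\dive(\varphi e_1)$. We regard the flux $\varphi e_1$ as an error.

Put $\varphi_i:=\sum_{j\in\J_i}\chi_j\varphi$, so that $\sum_i\varphi_i=\varphi$. Let $\omega_i(t)$ be the continuous function that equals $0$ before $I_i$, equals $1$ after $I_i$, and is affine on $I_i$. Define
\[
\tilde u[\sigma,\varphi](t,\cdot):=(Y_t)_\sharp\Big(\sigma+\sum_{i=1}^M\omega_i(t)\,\partial_1\varphi_i\Big),
\]
where densities are pushed forward as measures. The difference $\tilde u-u$ vanishes for $t\in\{0,1\}$ and for $x\notin K'$, and
\begin{equation}\label{e-lip}
\|\tilde u[\sigma,\varphi]-u[\sigma,\varphi]\|_{W^{1,\infty}([0,1]\times Q)}\le C_*N(\sigma,\varphi),
\end{equation}
with $C_*$ independent of the datum.

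Let $j\in\J_i$. On $R_j$ we have $\varphi_i=\chi_j\varphi$. Moreover $(\partial_1f)\circ T_j=m\,\partial_1(f\circ T_j)$ for any $f$. Hence \eqref{e-Psi} gives
\begin{equation}\label{e-child}
\tilde u[\sigma,\varphi]\circ z_j=u[\sigma^{(j)},\varphi^{(j)}]\quad\text{on }[0,1]\times Q,
\end{equation}
where
\[
\sigma^{(j)}:=a\Big(\sigma+\sum_{i'<i}\partial_1\varphi_{i'}\Big)\circ T_j,\qquad\varphi^{(j)}:=am\,\chi\cdot(\varphi\circ T_j).
\]
This pair is again a datum. The map $T_j$ is an affine contraction, and
\[
(\chi_{j'}\varphi)\circ T_j=\chi(\cdot+j-j')\,(\varphi\circ T_j),
\]
where at most $2^d$ of these translates of $\chi$ overlap at any point. Since $m$ depends only on $d$, it follows that
\begin{equation}\label{e-size}
N(\sigma^{(j)},\varphi^{(j)})\le Ca\,N(\sigma,\varphi)=CL^{\kappa-\theta}N(\sigma,\varphi).
\end{equation}

On $I_i^\pm$ the function $\tilde u$ is a fixed density transported by the flow of $v$. On $I_i$ we have $v=0$, and $\tilde u$ is independent of time outside the cubes $Q_j$, $j\in\J_i$. Together with \eqref{e-child}, this shows that
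\begin{equation}\label{e-one-step}
\partial_t\tilde u+\dive(v\tilde u)=\dive\Big(\sum_{j\in\J}(\tau L)^{-1}\big(\varphi^{(j)}\circ z_j^{-1}\big)e_1\Big).
\end{equation}
Here and below, a term composed with the inverse of a cell map is extended by zero outside that cell.

\textit{The iteration.} We attach a datum $(\sigma_Z,\varphi_Z)$ to every cell $Z$. The cell of generation $0$ receives $(\sigma,\varphi)$. The child of $Z$ with index $j$ receives $(\sigma_Z^{(j)},\varphi_Z^{(j)})$. By \eqref{e-size}, data of generation $n$ have size at most $C_*(CL^{\kappa-\theta})^n$. Define
\[
u_0:=u[\sigma,\varphi],\qquad u_{n+1}:=u_n+w_n,
\]
\[
w_n:=\sum_{Z\text{ of generation }n}(\tilde u-u)[\sigma_Z,\varphi_Z]\circ z_Z^{-1}.
\]
Each $w_n$ is Lipschitz, because every term vanishes on the boundary of its cell.

We claim that $u_n=u[\sigma_Z,\varphi_Z]\circ z_Z^{-1}$ on every cell $Z$ of generation $n$, and that
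\begin{equation}\label{e-approx}
\begin{gathered}
\partial_tu_n+\dive\big((b_0+\dots+b_{n-1})u_n\big)=\dive J_n,\\
J_n:=\sum_{Z\text{ of generation }n}(\tau L)^{-n}\big(\varphi_Z\circ z_Z^{-1}\big)e_1 .
\end{gathered}
\end{equation}
This is clear for $n=0$. In passing from $n$ to $n+1$, nothing changes outside the cells of generation $n$. On such a cell $Z$ the fields $b_0,\dots,b_{n-1}$ vanish, and
\[
b_n=(\tau L)^{-n}\,v\circ z_Z^{-1},\qquad u_{n+1}=\tilde u[\sigma_Z,\varphi_Z]\circ z_Z^{-1}.
\]
So on $Z$ the claim for $n+1$ is the rescaled form of \eqref{e-child} and \eqref{e-one-step}. The densities are Lipschitz in $(t,x)$ and the fluxes are Lipschitz in $x$. Therefore \eqref{e-approx}, which we have checked almost everywhere, also holds in distributions.

\textit{The limit.} By \eqref{e-volume}, \eqref{e-lip} and $\tau^{-1}\le L$, for a.e.\ $t$,
\[
\|w_n(t)\|_{L^q}+L^{-n}\|\nabla_{t,x}w_n(t)\|_{L^q}\le C_*\big(CL^{\kappa-\theta-\kappa/q}\big)^n .
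\]
By \eqref{e-sobolev},
\[
\|w_n(t)\|_{W^{\alpha,q}}\le C_*\big(CL^{\alpha+\kappa/q'-\theta}\big)^n,
\]
and the exponent of $L$ is negative by \eqref{e-range}. Hence $u_n$ converges to a function $\rho$ in $L^\infty_tW^{\alpha,q}_x\cap C_tL^q_x$. If $q=\infty$, it also converges in $C^\alpha_{t,x}$. All the $w_n$ vanish for $t\in\{0,1\}$ and for $x\notin K'$, so $\rho$ has the stated values there. Finally, by \eqref{e-volume},
\[
\|J_n(t)\|_{L^1}\le C_*\big(CL^{\theta-1}\cdot L^{\kappa-\theta}\cdot L^{-\kappa}\big)^n=C_*(C/L)^n\longrightarrow0 .
\]
Since $b_0+\dots+b_{n-1}\to b$ uniformly, we can pass to the limit in \eqref{e-approx}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-family}]
Choose finitely many translates of $\frac18Q$ in $\T^d$ such that the interiors of the corresponding translates of $\frac18K$ cover $\T^d$. Let $(\zeta_\nu)$ be a smooth partition of unity subordinate to this cover. Divide $[0,T]$ into equal intervals, one for each pair $(\nu,i)$ with $1\le i\le d$. On the interval $(\nu,i)$, place in the $\nu$-th cube a rescaled copy of the field constructed above, with the coordinates $x_1$ and $x_i$ exchanged. The resulting field on $[0,T]\times\T^d$ has the required regularity and does not depend on $f_0,f_1$. By Lemma~\ref{l-curves} it has a unique flow, and $X(T,\cdot)=\id$.

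Given $f_0$ and $f_1$, write $f_1-f_0=\dive V$ with $V$ smooth, so that
\[
f_1-f_0=\sum_{\nu,i}\partial_i(\zeta_\nu V_i).
\]
By Lemma~\ref{l-solution}, on the interval $(\nu,i)$ there is a solution that takes any given smooth density $f$ to $f+\partial_i(\zeta_\nu V_i)$ and is stationary outside the $\nu$-th cube. Concatenating these solutions joins $f_0$ to $f_1$.
\end{proof}

\begin{remark}
The field of Lemma~\ref{l-curves} has compact support, and so does the solution of Lemma~\ref{l-solution} when $\sigma=0$. The counterexamples therefore hold on $\R^d$ as well.
\end{remark}

\section{Further remarks}\label{s-remarks}

The construction uses a second space direction, in which the thin boxes are widened while they are shortened along $e_1$. The following elementary fact shows that the implication (c)$\Rightarrow$(a) of Theorem~\ref{t-general} is indeed false for $d=1$.

\begin{proposition}
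Let $d=1$ and let $b$ be continuous. A bounded solution of \eqref{PDE} with zero initial datum vanishes identically.
\end{proposition}

\begin{proof}
Let $U(t,x):=-\int_0^t(b\rho)(s,x)\,ds$. Then $\partial_tU=-b\rho$ and, by \eqref{PDE}, $\partial_xU=\rho$. Thus $U$ has a Lipschitz representative with $U(0,\cdot)=0$. For $\gamma\in\Gamma_b$ and a.e.\ $t$,
\[
\frac d{dt}U^\ell(t,\gamma(t))=\int\vartheta_\ell(\gamma(t)-y)\big(b(t,\gamma(t))-b(t,y)\big)\rho(t,y)\,dy .
\]
The right-hand side tends to zero uniformly as $\ell\to0$, so $U$ vanishes along $\gamma$. By Peano's theorem such curves cover $[0,T]\times\T^1$. Hence $U=0$ and $\rho=0$.
\end{proof}

Aizenman \cite{Aiz} disproved Nelson's conjecture that square-integrable divergence-free fields define essentially skew-adjoint operators, using a field that generates more than one flow. Our examples show that uniqueness of the flow does not restore this property.

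\begin{proposition}
For every $\beta<1$ there is an autonomous divergence-free field $B\in C^\beta(\T^3;\R^3)$ with a unique flow such that $B\cdot\nabla$, with domain $C^\infty(\T^3)$, is not essentially skew-adjoint in $L^2(\T^3)$.
\end{proposition}

\begin{proof}
Take the divergence-free field $b$ constructed for Theorem~\ref{t-flex} with $d=2$, $T=1/2$, $p=\infty$, $q=2$ and $\alpha=0$. It vanishes near $t=0$ and $t=T$, so it extends periodically in time. Put $B:=(1,b)$ on $\T^3$. The flow of $B$ is unique. It preserves volume, by Theorem~\ref{t-ambrosio} and Lemma~\ref{l-domination}(ii) applied to the constant solution. The generator of the associated unitary group is therefore a skew-adjoint extension of $B\cdot\nabla$.

Join $0$ to some smooth $f\ne0$ of zero mean during $[0,1/2]$, and join $f$ to $0$ during $[1/2,1]$. This gives $\rho\in L^2(\T^3)$ with $\dive(B\rho)=0$, so $\rho$ lies in the kernel of the adjoint of $B\cdot\nabla$. If $B\cdot\nabla$ were essentially skew-adjoint, $\rho$ would be invariant under the flow, and $\|\rho_t\|_{L^2(\T^2)}$ would be constant. But this function of $t$ is continuous, vanishes at $t=0$, and is positive at $t=1/2$.
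\end{proof}

\end{document}
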